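\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\pun}{{\scriptscriptstyle\bullet}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\red}{{\mathrm{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Duality for the canonical sheaf of a finite poset]
{A short proof of duality for the canonical sheaf of a finite poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sancho de Salas and Torres Sancho on
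the canonical sheaf of a Cohen--Macaulay finite space, and of their
characterization of dualizable local spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's theory of dualizing complexes (\cite{Hartshorne}) was carried
over to finite posets by F.~Sancho de Salas and A.~Torres Sancho in \cite{ST}.
Two kinds of complexes appear there. A \emph{canonical complex} $\Omega$ on a
finite space $X$ is one for which $\RR\HHom_X^\pun(-,\Omega)$ is a duality on
complexes with finitely generated cohomology. If $X$ has a unique closed point
$\0$, the \emph{local dualizing complex} $D_X^\0$ represents the dual of local
cohomology at $\0$. Such an $X$ is \emph{Cohen--Macaulay} if it has a canonical
complex and $D_X^\0=\omega_X[\dim X]$ for a sheaf $\omega_X$.

Our purpose is to simplify the proof of the main result of \cite{ST}, which is
displayed in its introduction and stated at an arbitrary point in
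\cite[Thm.~5.24]{ST}. Write $E^\vee=\RR\Hom^\pun_\ZZ(E,\ZZ)$, $X^*=X-\{\0\}$,
and $U_x$ for the smallest open neighbourhood of $x$.

\begin{mainthm}
Let $X$ be a Cohen--Macaulay local space of dimension $n$.

{\rm\bf (A)} For $x\in X$ and $F\in D(U_x)$,
\[\RR\Hom^\pun_{U_x}(F,{\omega_X}_{|U_x})\simeq
\RR\Gamma_x(U_x,F)^\vee[-\dim U_x].\]

{\rm\bf (B)} For $F\in D(X^*)$, and with $\omega_{X^*}={\omega_X}_{|X^*}$,
\[\RR\Hom^\pun_{X^*}(F,\omega_{X^*})\simeq\RR\Gamma(X^*,F)^\vee[1-n].\]

{\rm\bf (C)} For a Cohen--Macaulay closed subset $K$ of codimension $d$,
\[H^i_K(X,\omega_X)\simeq H^{i-d}(K,\omega_K),\qquad
H^i_{K^*}(X^*,\omega_{X^*})\simeq H^{i-d}(K^*,\omega_{K^*}).\]
\end{mainthm}

Theorem \ref{main} is the complete statement, with the exact sequences attached
to (A) and (B) and the values of the groups in (C). It differs from the printed
one in two details, a finiteness hypothesis and the case $\dim K\leq1$.
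Remark \ref{corrections} shows that both changes are forced.

Section \ref{canonical} deals with canonical complexes. We write down the
double dual of a complex concentrated at one point. The formula shows that
$\Omega$ is canonical exactly when its local cohomology is a shift of $\ZZ$ at
each point and vanishes along each interval $[x,y]$ with $x<y$
(Theorem \ref{criterion}). The same two conditions say that local duality holds
on a set of generators, so it holds for every complex
(Theorem \ref{localduality}).

The models for these two statements are \cite[V.3.4 and V.6.2]{Hartshorne}. The
necessity of the conditions is equivalent to \cite[Prop.~4.9]{ST}, and the idea
of testing reflexivity on sheaves concentrated at a point is in
\cite[Prop.~4.4]{ST}. The test is carried out for the finite models of spheres
in \cite[Examples~1.14]{S}. A vanishing condition on intervals also governs
Verdier duality on posets in the work of Aoki (\cite[Thm.~A]{Aoki}).

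The section ends with the other principal result of \cite{ST}: a local or
irreducible space has a canonical complex if and only if it is catenary and its
open intervals are homological spheres. Our proof of the Theorem does not need
the existence part. We include it because the criterion reduces it to a choice
of signs. The resulting complex is the one used by Yanagawa for regular cell
complexes (\cite[\S3]{Yanagawa}), where it is traced to Shepard. The signs are
found by the classical argument for incidence numbers
(\cite[Ch.~IX]{Massey}); Aoki obtains the corresponding vanishing from
Lefschetz duality.

Section \ref{CM} proves the Theorem. Part (A) is local duality once the shift is
identified. Parts (B) and (C) are (A) at the closed point, applied to extensions
by zero. In \cite{ST} the proof goes through a right adjoint of the direct image
with supports (Theorems 3.3 and 3.5), the passage from a canonical complex to
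spherical intervals and back (Theorems 4.15 and 4.16), and the structure of
Cohen--Macaulay sheaves (Proposition 5.12 and Theorem 5.14). Here the adjoint,
the existence theorem and the theory of Cohen--Macaulay sheaves are all
dispensed with, and no result of \cite{ST} is assumed.

Section \ref{prelim} collects the notation and the elementary facts that we use.

\section{Preliminaries and notations}\label{prelim}

\subsection{Finite spaces}
A \emph{finite space} is a finite poset $X$ whose open sets are the increasing
subsets. Put $U_x=\{p:p\geq x\}$, $U_x^*=U_x-\{x\}$, $C_y=\{p:p\leq y\}$ and
$[x,y]=U_x\cap C_y$. The intervals $[x,y)$ and $(x,y)$ have their usual meaning,
and $x\prec y$ means that $x<y$ and $(x,y)=\emptyset$. The dimension is the
greatest length of a chain, with $\dim\emptyset=-1$. The space is \emph{local}
if it has a minimum $\0$, \emph{irreducible} if it has a maximum, and
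\emph{catenary} if in each $[x,y]$ all maximal chains have the same length.

The sheaf cohomology $H^i(T,\ZZ)$ of a finite space $T$ is the cohomology of the
simplicial complex of chains of $T$ (see \cite{CMST}). In particular it vanishes
for $i>\dim T$ and is unchanged by reversing the order. Let
$\RR\Gamma_\red(T,\ZZ)$ be the cone of $\ZZ\to\RR\Gamma(T,\ZZ)$. We call $T$ a
\emph{homological sphere} if $\RR\Gamma_\red(T,\ZZ)\simeq\ZZ[-\dim T]$.

\subsection{Complexes of abelian groups}
$D(\ZZ)$ and $D(X)$ are the unbounded derived categories of abelian groups and
of abelian sheaves on $X$. Right derived functors are computed with K-injective
resolutions (\cite{Sp}). A subscript $c$ means finitely generated cohomology,
stalk by stalk, and a superscript $b$ means bounded cohomology. For a group $G$,
put $G^*=\Hom_\ZZ(G,\ZZ)$.

Each object of $D(\ZZ)$ is the sum of its shifted cohomology groups, and
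$E\to E^{\vee\vee}$ is an isomorphism for $E\in D_c(\ZZ)$. If
$M\simeq N^\vee[-m]$, the universal coefficient theorem gives exact sequences
\begin{equation}\label{UCT}
0\to\Ext^1_\ZZ(H^{m+1-i}(N),\ZZ)\to H^i(M)\to H^{m-i}(N)^*\to0.
\end{equation}
If also $N\in D_c(\ZZ)$, then $N\simeq M^\vee[-m]$, so \eqref{UCT} holds with
$M$ and $N$ exchanged.

\subsection{Sheaves}
A sheaf $F$ is given by its stalks $F_x=\Gamma(U_x,F)$ and compatible maps
$F_x\to F_y$ for $x\leq y$. Let $S\subseteq X$ be locally closed and let $A$ be
a complex of abelian groups. We write $A_S$ for the complex of sheaves with
stalk $A$ on $S$, identity maps within $S$, and stalk $0$ elsewhere. For an open
inclusion $j\colon U\hookrightarrow X$, extension by zero is denoted by $j_!$.
The description by stalks gives three adjunctions:
\begin{align}
\Hom^\pun_X(F,A_{C_y})&=\Hom^\pun_\ZZ(F_y,A),\label{adj1}\\
\Hom^\pun_X(A_S,G)&=\Hom^\pun_\ZZ(A,\Gamma_SG),
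\quad\text{where }\Gamma_SG:=\Hom^\pun_X(\ZZ_S,G),\label{adj2}\\
\Hom^\pun_X(j_!F,G)&=\Hom^\pun_U(F,G_{|U}).\label{adj3}
\end{align}
The left adjoints are exact. Hence the right adjoints preserve injectives and
K-injectives, and the three formulas also hold for the derived functors.

The complex $\RR\Gamma_SG$ is the local cohomology of $G$ along $S$. By
\eqref{adj3} it may be computed on any open set containing $S$. For $S=\{x\}$ it
is $\RR\Gamma_xG=\RR\Gamma_x(U_x,G)$, and the sequence
$0\to\ZZ_{U_x^*}\to\ZZ_{U_x}\to\ZZ_{\{x\}}\to0$ gives an exact triangle
\begin{equation}\label{triangle}
\RR\Gamma_xG\to G_x\to\RR\Gamma(U_x^*,G).
\end{equation}
By \eqref{adj1},
\begin{equation}\label{values}
\RR\Gamma_S(A_{C_y})=A\ \text{ if }y\in S,\qquad
\RR\Gamma_S(A_{C_y})=0\ \text{ if }y\notin S.
\end{equation}

\begin{lem}\label{devissage}
Every $F\in D(X)$ is built by finitely many shifts and cones from complexes
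$A_{\{y\}}$, and also from complexes $A_{C_y}$, where $y\in X$ and $A$ is a
stalk of $F$. Consequently $\RR\Gamma_S$ sends $D_c(X)$ to $D_c(\ZZ)$ and
$D^b_c(X)$ to $D^b_c(\ZZ)$.
\end{lem}

\begin{proof}
Let $y$ be maximal among the points where $F_y$ is not the zero complex. Then
$(F_y)_{\{y\}}$ is a subcomplex of $F$, and dividing by it removes that stalk and
keeps the others. Induction gives the first claim. The same argument applied to
$A_{C_y}/A_{\{y\}}$ builds $A_{\{y\}}$ from $A_{C_y}$ and the $A_{\{z\}}$ with
$z<y$, so the second claim follows by induction on $y$. The last one now follows
from \eqref{values}.
\end{proof}

\section{Canonical complexes}\label{canonical}

\begin{defn}
Let $\Omega\in D^b_c(X)$ and $D=\RR\HHom^\pun_X(-,\Omega)$. A complex $F$ is
\emph{reflexive} if the natural map $F\to DD(F)$ is an isomorphism. We call
$\Omega$ \emph{canonical} if every $F\in D_c(X)$ is reflexive, and $X$
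\emph{dualizable} if it has a canonical complex.
\end{defn}

\subsection{Reflexivity and local duality}

\begin{thm}\label{criterion}
A complex $\Omega\in D^b_c(X)$ is canonical if and only if
\begin{enumerate}
\item[(a)] for each $y\in X$ there is an integer $r_y$ with
$\RR\Gamma_y\Omega\simeq\ZZ[r_y]$, and
\item[(b)] $\RR\Gamma_{[x,y]}\Omega=0$ whenever $x<y$.
\end{enumerate}
\end{thm}

\begin{proof}
Represent $\Omega$ by a bounded below complex of injective sheaves. Each
$\Gamma_S\Omega$ is then a bounded below complex of injective groups, so no
further resolutions are needed. By \eqref{adj2} on $U_x$,
\[D(A_S)_x=\Hom^\pun_\ZZ(A,\Gamma_{S\cap U_x}\Omega).\]
Fix $y$ and put $E=\Gamma_y\Omega$. The case $S=\{y\}$ gives
$D(A_{\{y\}})=\Hom^\pun_\ZZ(A,E)_{C_y}$. The case $S=C_y$ then gives
\begin{equation}\label{bidual}
DD(A_{\{y\}})_x=
\Hom^\pun_\ZZ\bigl(\Hom^\pun_\ZZ(A,E),\,\Gamma_{[x,y]}\Omega\bigr).
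\end{equation}
This is zero unless $x\leq y$. At $x=y$ the natural map from $A_{\{y\}}$ is the
evaluation map $A\to\Hom^\pun_\ZZ(\Hom^\pun_\ZZ(A,E),E)$.

Assume (a) and (b), and let $A\in D_c(\ZZ)$. By (a) the evaluation map is the
isomorphism $A\to A^{\vee\vee}$, and by (b) the complex \eqref{bidual} is
acyclic for $x<y$. So $A_{\{y\}}$ is reflexive, and $\Omega$ is canonical by
Lemma \ref{devissage}.

Conversely, let $\Omega$ be canonical and take $A=\ZZ$. At $x=y$ we get
$\Hom_{D(\ZZ)}(E,E)\simeq\ZZ$. By Lemma \ref{devissage}, $E$ lies in
$D^b_c(\ZZ)$, so it is a finite sum of shifted nonzero cyclic groups. There can
be only one summand, and it must be infinite. This is (a). For $x<y$, formula
\eqref{bidual} now reads $0\simeq(\Gamma_{[x,y]}\Omega)[-r_y]$, which is (b).
\end{proof}

\begin{thm}[Local duality]\label{localduality}
Let $\Omega$ be canonical and $x\in X$. There is an isomorphism, natural in
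$F\in D(U_x)$,
\[\RR\Hom^\pun_{U_x}(F,\Omega_{|U_x})\simeq(\RR\Gamma_xF)^\vee[r_x].\]
\end{thm}

\begin{proof}
Applying $\Gamma_x$ to morphisms between K-injective complexes defines a
morphism of triangulated functors
\[\RR\Hom^\pun_{U_x}(F,\Omega_{|U_x})\to
\RR\Hom^\pun_\ZZ(\RR\Gamma_xF,\RR\Gamma_x\Omega),\]
whose target is $(\RR\Gamma_xF)^\vee[r_x]$ by (a). By Lemma \ref{devissage} on
$U_x$, it is enough to test it on $F=A_{[x,y]}$ with $y\geq x$. The source is
then $\RR\Hom^\pun_\ZZ(A,\RR\Gamma_{[x,y]}\Omega)$. If $y>x$, the source vanishes
by (b) and the target by \eqref{values}. If $y=x$, then $\RR\Gamma_xF=A$ and the
morphism is the adjunction isomorphism \eqref{adj2}.
\end{proof}

Let $B$ be a nonempty closed subset of $U_x$. By \eqref{triangle},
$\RR\Gamma_x\ZZ_B=\RR\Gamma_\red(B-\{x\},\ZZ)[-1]$. So local duality for
$F=\ZZ_B$ says that
\begin{equation}\label{closed}
\RR\Gamma_B\Omega\simeq\RR\Gamma_\red(B-\{x\},\ZZ)^\vee[r_x+1].
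\end{equation}

\begin{cor}\label{rank}
If $\Omega$ is canonical, then $r_y=r_x+1$ whenever $x\prec y$. Moreover $X$ is
catenary and $(x,y)$ is a homological sphere for all $x<y$.
\end{cor}

\begin{proof}
Let $x<y$. The sequence $0\to\ZZ_{\{y\}}\to\ZZ_{[x,y]}\to\ZZ_{[x,y)}\to0$,
together with (a) and (b), gives $\RR\Gamma_{[x,y)}\Omega\simeq\ZZ[r_y-1]$.
Comparing with \eqref{closed},
\[\RR\Gamma_\red((x,y),\ZZ)\simeq\ZZ[2+r_x-r_y].\]
If $x\prec y$, the left side is $\ZZ[1]$, so $r_y=r_x+1$. It follows that, for
any $x<y$, all maximal chains of $[x,y]$ have length $r_y-r_x$. Thus
$\dim(x,y)=r_y-r_x-2$.
\end{proof}

\subsection{Existence}
The following converse (\cite[Thms.~4.16 and 4.18]{ST}) is not used in the proof
of Theorem \ref{main}.

\begin{thm}\label{existence}
Let $X$ be local or irreducible. If $X$ is catenary and $(x,y)$ is a homological
sphere for all $x<y$, then $X$ is dualizable. If $X$ has a maximum $g$, then
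$\ZZ_{\{g\}}$ is a canonical complex.
\end{thm}

\begin{proof}
Put $r_y=\dim C_y$ in the local case and $r_y=-\dim U_y$ in the irreducible
case. As $X$ is catenary, $r_y=r_z+1$ for $z\prec y$. Let $L$ be the free graded
abelian group with basis $X$, where $y$ has degree $-r_y$. We look for a
differential
\[\partial y=\sum_{z\prec y}\varepsilon_{zy}\,z,\qquad
\varepsilon_{zy}=\pm1,\qquad\partial^2=0.\]
Such a $\partial$ makes $\Omega=\bigoplus_y\ZZ_{C_y}[r_y]$ into a complex of
sheaves, using $\varepsilon_{zy}$ times the projection $\ZZ_{C_y}\to\ZZ_{C_z}$.
By \eqref{values}, $\RR\Gamma_S\Omega$ is the subquotient $L(S)$ of $L$ with
basis $S$. So, by Theorem \ref{criterion}, $\Omega$ is canonical provided that
\begin{equation}\label{acyclic}
L([x,y])\text{ is acyclic for all }x<y.
\end{equation}

Let $X$ be local. We construct $\partial$ by induction on the number of points,
starting from $\partial\0=0$. Let $g\neq\0$ be maximal, and suppose that
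$\partial$ is defined and satisfies \eqref{acyclic} on $X-\{g\}$. For $x<g$, the
interval $(x,g)$ is a homological sphere of dimension $r_g-r_x-2$. Hence
\eqref{closed}, applied on $X-\{g\}$ with $B=[x,g)$, gives
\[L([x,g))\simeq\ZZ[r_g-1].\]
The lowest term of $L([x,g))$ has degree $1-r_g$, and its basis is the nonempty
set $T_x=\{z:x\leq z\prec g\}$. So the only cohomology of $L([x,g))$ is the group
$Z_x\simeq\ZZ$ of cycles in that term. Let $\sigma=\sum_{z\prec g}a_zz$ generate
$Z_\0$.

We claim that $|a_z|$ is constant on each $T_x$, and argue by induction on
$\dim(x,g)$. If $(x,g)$ is empty, then $T_x=\{x\}$. If $\dim(x,g)=0$, then
$(x,g)=T_x$ has two points $z,z'$, and the coefficient of $x$ in
$\partial\sigma=0$ is $\pm a_z\pm a_{z'}$. If $\dim(x,g)\geq1$, let $m(w)$ be
the common value of $|a_z|$ on $T_w$, for $w\in(x,g)$. If $w\leq w'$, then
$T_{w'}\subseteq T_w$, so $m(w)=m(w')$. Since $(x,g)$ is connected, $m$ is
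constant, and $m(z)=|a_z|$ for $z\in T_x$. This proves the claim.

As $\sigma$ generates $Z_\0$, the claim for $x=\0$ forces $a_z=\pm1$ for all
$z$. Define $\partial g=\sigma$. In $L([x,g])$ the boundary of $g$ is
$\sum_{z\in T_x}a_zz$. This element of $Z_x\simeq\ZZ$ has coefficients $\pm1$, so
it is a generator. Hence $L([x,g])$ is acyclic, and the induction is complete.

Now let $X$ have a maximum $g$. Apply the local case to the opposite poset and
transpose the differential. Each $L([x,y])$ with $x<y$ is then the dual of a
bounded acyclic complex of free groups, so \eqref{acyclic} holds. Finally
$\Omega_x=L([x,g])$ is acyclic for $x\neq g$ and $\Omega_g=\ZZ$, so
$\Omega\simeq\ZZ_{\{g\}}$.
\end{proof}

\section{Cohen--Macaulayness}\label{CM}

\subsection{Cohen--Macaulay local spaces}
Let $X$ be local. Its \emph{local dualizing complex} $D_X^\0$ is determined, by
Yoneda's lemma, by a natural isomorphism
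\[\RR\Hom^\pun_X(F,D_X^\0)\simeq\RR\Gamma_\0(X,F)^\vee,\qquad F\in D(X).\]
If $X$ has a canonical complex $\Omega$, Theorem \ref{localduality} shows that
$\Omega[-r_\0]$ has this property. So in that case $D_X^\0$ exists and is
canonical.

\begin{defn}
A local space $X$ is \emph{Cohen--Macaulay} if it is dualizable and
$D_X^\0\simeq\omega_X[\dim X]$ for a sheaf $\omega_X$, the \emph{canonical
sheaf}. Its restrictions to $U_x$ and $X^*$ are denoted by $\omega_{U_x}$ and
$\omega_{X^*}$.
\end{defn}

\subsection{Cohomology of the canonical sheaf}

\begin{thm}\label{main}
Let $X$ be a Cohen--Macaulay local space of dimension $n$, and put
$d_x=\dim U_x$. Let $K$ be a nonempty closed subset and $K^*=K-\{\0\}$.

{\rm\bf (A)} For every $x\in X$ and $F\in D(U_x)$,
\[\RR\Hom^\pun_{U_x}(F,\omega_{U_x})\simeq\RR\Gamma_x(U_x,F)^\vee[-d_x].\]
In particular, $\RR\Gamma_K(X,\omega_X)\simeq\RR\Gamma_\0(K,\ZZ)^\vee[-n]$.

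{\rm\bf (B)} $\omega_{X^*}[n-1]$ is the global dualizing complex of $X^*$; that
is, naturally in $F\in D(X^*)$,
\[\RR\Hom^\pun_{X^*}(F,\omega_{X^*})\simeq\RR\Gamma(X^*,F)^\vee[1-n].\]
In particular,
\begin{align*}
\RR\Gamma(X^*,\omega_{X^*})&\simeq\RR\Gamma(X^*,\ZZ)^\vee[1-n],\\
\RR\Gamma_{K^*}(X^*,\omega_{X^*})&\simeq\RR\Gamma(K^*,\ZZ)^\vee[1-n].
\end{align*}

Each of these five isomorphisms has the form $M\simeq N^\vee[-m]$ and gives
exact sequences
\begin{equation}\label{first}
0\to\Ext^1_\ZZ(H^{m+1-i}(N),\ZZ)\to H^i(M)\to\Hom_\ZZ(H^{m-i}(N),\ZZ)\to0.
\end{equation}
If $F$ has finitely generated cohomology, and always in the three particular
cases, one also has $N\simeq M^\vee[-m]$ and exact sequences
\begin{equation}\label{second}
0\to\Ext^1_\ZZ(H^{m+1-i}(M),\ZZ)\to H^i(N)\to\Hom_\ZZ(H^{m-i}(M),\ZZ)\to0.
\end{equation}

{\rm\bf (C)} If $K$ is Cohen--Macaulay of dimension $n-d$, there are Gysin
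isomorphisms
\begin{align*}
H^i_K(X,\omega_X)&\simeq H^{i-d}(K,\omega_K)\simeq
\begin{cases}H^{n-d}_\0(K,\ZZ)^*&\text{if }i=d,\\ 0&\text{otherwise,}\end{cases}\\
H^i_{K^*}(X^*,\omega_{X^*})&\simeq H^{i-d}(K^*,\omega_{K^*})\simeq
\begin{cases}H^{n-d-1}(K^*,\ZZ)^*&\text{if }i=d,\\
\ZZ&\text{if }i=n-1>d,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
\end{thm}

\begin{proof}
(A) The complex $\Omega=\omega_X[n]$ is canonical. At a maximal point $g$ we have
$\ZZ[r_g]\simeq\RR\Gamma_g\Omega=\omega_{X,g}[n]$, so $r_g=n$. A longest chain
in $U_x$ has the form $x\prec\dots\prec g$ with $g$ maximal, so $r_x=n-d_x$ by
Corollary \ref{rank}. The formula is now Theorem \ref{localduality}, shifted by
$-n$.

Let $\iota\colon K\hookrightarrow X$ be the inclusion. The exact functor
$\iota_*$ is right adjoint to restriction, so
\begin{equation}\label{push}
\RR\Gamma_\0(X,\iota_*G)=\RR\Gamma_\0(K,G),\qquad G\in D(K).
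\end{equation}
The particular case follows on taking $x=\0$ and $F=\ZZ_K$.

(B) Let $j\colon X^*\hookrightarrow X$ be the inclusion. Since $(j_!F)_\0=0$, the
triangle \eqref{triangle} gives $\RR\Gamma_\0(X,j_!F)=\RR\Gamma(X^*,F)[-1]$. By
\eqref{adj3} and (A),
\[\RR\Hom^\pun_{X^*}(F,\omega_{X^*})=\RR\Hom^\pun_X(j_!F,\omega_X)
\simeq\RR\Gamma(X^*,F)^\vee[1-n].\]
The particular cases are $F=\ZZ$ and $F=\ZZ_{K^*}$. The sequences \eqref{first}
and \eqref{second} are instances of \eqref{UCT}, because $N\in D_c(\ZZ)$ when $F$
has finitely generated cohomology (Lemma \ref{devissage}).

(C) Put $k=n-d$. By \eqref{push}, and (A) at $\0$ for both $X$ and $K$,
\[\RR\Hom^\pun_X(\iota_*G,\omega_X)\simeq\RR\Gamma_\0(K,G)^\vee[-n]
\simeq\RR\Hom^\pun_K(G,\omega_K)[-d].\]
The two Gysin isomorphisms are the cases $G=\ZZ$ and $G=\ZZ_{K^*}$.

It remains to compute the groups. Since $K$ is local,
$\RR\Gamma(K,\omega_K)=\omega_{K,\0}$ lies in degree $0$. By \eqref{triangle},
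$H^i_\0(K,\ZZ)=H^{i-1}_\red(K^*,\ZZ)$, and this vanishes for $i>k$. So
\eqref{first}, for part (A) on $K$ with $x=\0$ and $F=\ZZ$, gives
$\omega_{K,\0}\simeq H^k_\0(K,\ZZ)^*$. This proves the first formula.

Part (A) on $K$ with $F=\ZZ_{\{\0\}}$ gives
$\RR\Gamma_\0(K,\omega_K)\simeq\ZZ[-k]$. Thus \eqref{triangle} becomes
\[\ZZ[-k]\to H^k_\0(K,\ZZ)^*\to\RR\Gamma(K^*,\omega_{K^*}).\]
If $k\geq2$, the last term has cohomology
$H^k_\0(K,\ZZ)^*=H^{k-1}(K^*,\ZZ)^*$ in degree $0$, $\ZZ$ in degree $k-1$, and
no other. If $k\leq1$, then $K^*$ is discrete ($k=1$) or empty ($k=0$), and (B)
on $K$ shows that the last term is $H^{k-1}(K^*,\ZZ)^*$ in degree $0$. This
proves the second formula.
\end{proof}

\begin{rem}
At $x=\0$, part (A) is the definition of $\omega_X$, and (B) and (C) were deduced
from that case alone. So the version of the theorem in the introduction of
\cite{ST}, which involves no other point, needs only Section \ref{prelim}. It
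holds without dualizability, as soon as $D_X^\0$ (and $D_K^\0$ in (C)) is a sheaf
shifted by the dimension.
\end{rem}

\begin{rem}\label{corrections}
Theorem \ref{main} departs from the statement in \cite{ST} in two places.

(1) There, \eqref{second} is asserted for arbitrary $F$ in (B), and also in (A)
in the introduction. This fails on a point, which is both a Cohen--Macaulay
local space and the space $X^*$ for $X=\{\0<g\}$. Indeed, let $F$ be a vector
space of countably infinite dimension over $\ZZ/2$. On such vector spaces
$\Ext^1_\ZZ(-,\ZZ)$ is the linear dual. So \eqref{second} with $i=m=0$ would
embed the uncountable bidual of $F$ in $F$.

(2) There, the value $\ZZ$ at $i=n-1$ in (C) is asserted without the condition
$n-1>d$, that is, $\dim K\geq2$. But that group is $0$ if $K=\{\0\}$, and it is
free of rank $\#K^*$ if $\dim K=1$. For example, it is $\ZZ^2$ when $X=K$
consists of $\0$ and two incomparable points above it.
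\end{rem}

\end{document}
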